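\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{distribution}{Distribution}
\newtheorem{algorithm}{Algorithm}

\newcommand{\DD}{\mathcal{D}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\law}{\mathrm{law}}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\tvd}[2]{\left\|#1-#2\right\|_{\mathrm{tvd}}}
\DeclareMathOperator*{\Exp}{\mathbb{E}}
\DeclareMathOperator*{\avg}{avg}

\title{Rounds vs Total Communication for Maximal Independent Sets\\ with Multi-Hop Views}
\author{Claude}
\date{Autonomous unpublished manuscript}

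\begin{document}
\maketitle

\begin{abstract}
We study maximal independent set (MIS) when each vertex of an $n$-vertex graph is a player and the players write on a shared blackboard in simultaneous rounds. If each player knows its incident edges, then $O(\log\log n)$ rounds and $n\polylog n$ bits in total suffice. Assadi, Kol, and Zhang [FOCS 2022] proved that $\Omega(\log\log n)$ rounds are needed when \emph{every} message is short. They asked whether this remains true when only the \emph{average} message is short.

\medskip

We show that it does, and that it remains true when \textbf{every player sees its entire neighborhood of radius $(\log n)^{1/2-\varepsilon}$}. Precisely, if the players see radius $R\le 2^{-O(r)}\sqrt{\log n/\log\log n}$, then $r$ rounds require $n^{1+1/20^{r+1}}$ bits in total. The round complexity of MIS with near-linear communication is therefore $\Theta(\log\log n)$ for every $1\le R\le(\log n)^{1/2-\varepsilon}$.

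\medskip

With such views, inputs overlap as they do in the number-on-forehead model. We handle this by a \textbf{hidden-target reduction}. A gadget made of graph lifts stores each pointer of a pointer jumping instance far from the data it selects. Around a random location unknown to the protocol, the players then fall into groups with independent inputs.

\medskip

As consequences, graph exponentiation and gathering at a leader cannot be combined to find an MIS in $o(\log\log n)$ rounds, and any constant-round congested clique algorithm must send $n^{1+\Omega(1)}$ messages between non-adjacent vertices.
\end{abstract}

\section{Introduction}\label{sec:intro}

Place one player on each vertex of an unknown $n$-vertex graph $G$, and show each player the part of $G$ within $R$ hops of it. The players proceed in rounds. In a round, they all write on a common blackboard at the same time. At the end, a referee reads the blackboard and must name a maximal independent set (MIS) of $G$. We ask how the number of rounds trades off against the \emph{total} number of bits written.

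For $R=1$, a player sees only its incident edges. This is the shared blackboard model with vertex-partitioned inputs, also studied as the broadcast congested clique and as adaptive distributed sketching. Larger radii arise whenever local communication is combined with a global channel; see \cite{MT16,AHKSS20,FMPRRT22}.

Each of the two resources has been studied separately. Without the blackboard, we are in the LOCAL model, where radius $O(\log n)$ suffices \cite{Luby86}. Kuhn, Moscibroda, and Wattenhofer \cite{KMW16} proved that radius $\Omega(\sqrt{\log n/\log\log n})$ is necessary, and Khoury and Schild \cite{KS26} recently raised this to $\Omega(\log n/\log\log n)$. With the blackboard and $R=1$, the random greedy algorithm can be run in $O(\log\log n)$ rounds using $n\polylog n$ bits in total \cite{ACGMW15,GGKMR18,Kon18}.

Two lower bounds come close to this algorithm, but neither covers it and its natural competitors in this model. Assadi, Kol, and Zhang \cite{AKZ22} proved that for $R=1$, in any $r$-round protocol \emph{some} player writes $\Omega(n^{1/20^{r+1}})$ bits. The algorithm above does let a few players write long messages, and \cite{AKZ22} left a lower bound on average communication open. Assadi, Konrad, Naidu, and Sundaresan \cite{AKNS24} proved an essentially optimal bound on total communication when the edges are \emph{partitioned} among $r+1$ parties who speak in turn. That bound fails once edges are shared: if each party holds all edges incident on a set of vertices, then the greedy algorithm finishes in one such round with $O(n)$ bits per party. This leads to the following question.

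\begin{quote}
\emph{Does MIS need $\Omega(\log\log n)$ rounds of near-linear communication when inputs are shared? Does it help if the players see far beyond their incident edges?}
\end{quote}

\subsection{Our Contributions}

We prove a tradeoff that holds for average communication and for large radii at once.

\begin{result}\label{res:tradeoff}
Suppose every player sees its neighborhood of radius $R\le 2^{-O(r)}\sqrt{\log n/\log\log n}$. Any $r$-round randomized protocol for MIS writes at least $n^{1+1/20^{r+1}}$ bits in total in the worst case. That is, the \emph{average} player writes $n^{1/20^{r+1}}$ bits.
\end{result}

The case $R=1$ answers the question of \cite{AKZ22} for MIS, with the exponent they obtained for the longest message. The form of the bound is optimal, because random greedy uses $n^{1+2^{-\Omega(r)}}\polylog n$ bits in $r$ rounds already for $R=1$. Together with that algorithm, Result~\ref{res:tradeoff} determines the round complexity.

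\begin{result}\label{res:rounds}
Fix $\varepsilon>0$ and let $1\le R\le(\log n)^{1/2-\varepsilon}$. With $n\polylog n$ bits of total communication, MIS takes $\Theta(\log\log n)$ rounds. The lower bound holds even with $n\cdot2^{\sqrt{\log n}}$ bits.
\end{result}

Some bound on $R$ is necessary, since one bit per player is enough for $R=O(\log n)$. To our knowledge, no super-constant round lower bound for MIS with near-linear total communication was known for arbitrary protocols with shared edges, even for $R=1$.

Two cases remain open. We do not handle radii between $\sqrt{\log n}$ and $\log n$. Also, unlike \cite{AKZ22}, we prove nothing about matchings.

\paragraph{Our techniques.}
The proof in \cite{AKZ22} tracks the correlations that shared edges create, and it relies on a small set of vertices saying little in total. With a budget on total communication this is no longer available. We instead remove the sharing by a reduction. Our instance nests many small instances inside a large one, following the hierarchical embedding of \cite{AKNS24}. The new ingredient is a \emph{delay gadget}. It forces every MIS to respect a hidden pointer, although the pointer is perfectly hidden in every ball of radius $2R$. This lets us simulate all $n$ players by $r+1$ parties with independent inputs. Section~\ref{sec:overview} explains these ideas and their origins.

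\subsection{Further Implications to Related Models}

If vertices output their own membership, they can post it in one extra round of $n$ bits. So our bounds also apply without a referee.

\paragraph{Hybrid networks.}
Suppose an algorithm interleaves $k$ LOCAL rounds with blackboard rounds. By induction, the state of a vertex is determined by its view of radius $k+1$, the blackboard, and the random coins. Result~\ref{res:rounds} thus gives an $\Omega(\log\log n)$ bound on the number of global rounds, even when $(\log n)^{1/2-\varepsilon}$ LOCAL rounds are free. This covers the models of \cite{AHKSS20,FMPRRT22}, whose global channels carry $n\polylog n$ bits per round.

\paragraph{Graph exponentiation and gathering.}
Whether MIS can be solved in $o(\log\log n)$ rounds of the (unicast) congested clique is a well-known open problem. The known fast algorithms \cite{Gha17,GGKMR18,Kon18,CEFH25} use two primitives. One doubles the radius that each vertex knows. The other sends $n\polylog n$ bits to a leader, who announces an answer. After $r$ such steps the radius is $2^{O(r)}$, so Result~\ref{res:tradeoff} shows that any combination of them needs $\Omega(\log\log n)$ steps. This holds even if the gathered neighborhoods may be arbitrarily large. It is not a lower bound for the unrestricted congested clique, which would imply new circuit lower bounds \cite{DKO14}.

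\paragraph{Messages in the congested clique.}
Consider an $r$-round congested clique algorithm with $r\le\delta\log\log n$, for a small constant $\delta$. Messages between adjacent vertices can be simulated from views of radius $r+1$. Every other message can be posted with its address using $O(\log n)$ bits. Hence the algorithm must send $n^{1+2^{-O(r)}}$ messages between \emph{non-adjacent} vertices, however much it sends along edges.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Logarithms are in base two and $[k]=\{1,\dots,k\}$. For vectors $\lambda,t$ of equal length, $\lambda\cdot t$ is their coordinatewise product. We write $\law(X\mid F)$ for a conditional distribution, $\unif$ for the uniform distribution, and $\avg$ for an average over a finite set. Appendix~\ref{app:info} lists the facts we use from information theory.

\subsection{The Shared Blackboard Model with Multi-Hop Views}

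The input is a graph on vertex set $[n]$. The \emph{$R$-view} of a vertex $u$ is the set of edges that have an endpoint at distance at most $R-1$ from $u$. The player at $u$ knows $n$, $u$, and this view.

In each of $r$ rounds, every player writes a possibly empty string. The string depends on its view, the messages of earlier rounds, and public and private coins. The referee then outputs a vertex set that depends on the blackboard and on coins. The \emph{cost} of a protocol is the worst-case number of bits written, summed over all players and rounds. The protocol \emph{computes an MIS} if, on every graph, its output is an MIS with probability at least $2/3$.

\subsection{Combinatorial Tools}

\begin{fact}[\cite{Beh46}]\label{fact:behrend}
There is a constant $c_0>0$ such that for every $M\ge2$, some $A\subseteq[M]$ of size at least $M2^{-c_0\sqrt{\log M}}$ has the following property: if $a,a',a''\in A$ and $a+a'=2a''$, then $a=a'=a''$.
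\end{fact}

\begin{fact}[Gilbert--Varshamov]\label{fact:codes}
For every $m\geq 1$ and $M\geq 2$:
\begin{enumerate}
\item there are at least $2^{m/10}$ words in $\{1,2\}^m$, any two of which differ in at least $m/4$ positions;
\item there are at least $M^{m/4}2^{-m}$ words in $[M]^m$, any two of which agree in fewer than $m/4$ positions.
\end{enumerate}
\end{fact}

Both codes are built greedily. A chosen word excludes at most $2^{0.82m}$ words in the first case and at most $2^mM^{3m/4}$ words in the second.

We also need an edge-colored version of Erd\H{o}s's graphs of high girth and small independence number \cite{Erd59}. Appendix~\ref{app:base} gives the routine proof.

\begin{lemma}\label{lem:base}
Let $g\ge3$. Suppose each color in a finite palette is assigned a \emph{tier} in $[h]$, with at most $B$ colors per tier, and let $K\ge(50hB)^4$ be an integer. There is a nonempty edge-colored graph $Y$, with at most $K^{2g(h+1)}$ vertices and girth greater than $g$, such that each color class of tier $\tau$ has maximum degree at most $2K^\tau$ and independence number at most $K^{1/2-\tau}|Y|$.
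\end{lemma}

\section{Technical Overview}\label{sec:overview}

This section is informal, and the proofs do not depend on it.

\subsection{Hierarchical Embedding and Why Views Break It}

The instances of \cite{AKNS24} pack many groups of small instances into one graph. A \emph{pointer} selects one group. The packing is in the style of Ruzsa--Szemer\'edi graphs \cite{RS78}, so the vertices of the selected group span no other edges. Call these vertices \emph{alive} and the others \emph{dead}. The graph is then duplicated and the dead vertices of the two copies are fully joined. Any MIS avoids the dead vertices in one copy, and so it solves the selected small instances there. Recursing gives a pointer jumping problem of depth $r$.

The edges that suppress dead vertices also reveal the pointer. In our model, a player close to the small instances sees these edges, and with them all later pointers. We need suppression that still works but cannot be seen from nearby.

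\subsection{Our Approach and New Ideas}

\subsubsection{Idea One: A Delay Gadget}

Take a high-girth graph with a small independence number. Locally, two disjoint copies of it look exactly like its bipartite double cover. We put one copy of the packing at each vertex of such a graph, and call it the \emph{root} copy there. Dead vertices are joined to their counterparts in neighboring root copies, so an independent set can use few of them. Alive vertices get the same number of edges, but as in the double cover: these edges lead to a second layer of decoys.

The decoys must now be suppressed too, or an MIS could use them to block the alive vertices. We suppress them with a second color class of much higher degree. To hide this, the roots get second-color edges to further decoys, and so on through $L$ colors. Only the last decoys are visibly different from the roots, and that difference reveals whether a vertex is dead only after $L$ hops.

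The whole tower is a lift with $2^L$ sheets, in which the $i$-th color flips the $i$-th bit of the sheet exactly when the previous bit is zero. The growing degrees follow \cite{KMW16}. Suppressing vertex classes by making their independent sets small appears in \cite{BGKO22}, and comparing a graph with its double cover is classical \cite{Lin92}. What we need beyond these works is to hide many bits at once, perfectly, and with the same roots for all of them.

\subsubsection{Idea Two: Spelling a Large Pointer with Few Bits}

The gadget needs one color for each bit it hides, and its size is at least the number of bits raised to the power $R$. We can only afford size $n^{o(1)}$, but the pointer must have $n^{\Omega(1)}$ possible values. So we cannot use one bit per vertex.

We use a product of many small Ruzsa--Szemer\'edi graphs instead. A vertex is alive when each of its coordinates is alive, so one bit per coordinate value is enough. The small instances are not bipartite, and two error-correcting codes let us embed them in this product.

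\subsubsection{Idea Three: A Hidden Target}

Each level of the recursion has its own gadget. Every vertex thus has a \emph{location} with one gadget coordinate per level, and an edge changes at most one coordinate by one step.

Pick a target location at random. Make public everything away from the target, as well as the part of each gadget near the target. Now consider a player, and the outermost coordinate $j$ in which it is far from the target. It cannot learn the pointers of outer levels, because it is near the target in those coordinates. It cannot see the inner levels at the target, because it is far in coordinate $j$. Its private information therefore concerns level $j$ alone, and the players split into $r+1$ groups with independent inputs.

A protocol that knew the target could solve the graph greedily starting there, and so learn nothing about the pointers. But the input distribution does not depend on the target, and every MIS is informative at most locations. Restricting to one location costs only a factor $n^{o(1)}$.

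\section{A Hard Distribution for Maximal Independent Set}\label{sec:dist}

Here is the formal version of Result~\ref{res:tradeoff}.

\begin{theorem}\label{thm:main}
There is an absolute constant $c\ge2$ such that the following holds for all sufficiently large $n$. Let $r,R\ge1$ be integers with
\begin{equation}\label{eq:range}
R\cdot c^{\,r}\le\sqrt{\log n/\log\log n}.
\end{equation}
Every $r$-round protocol with $R$-views that computes an MIS on $n$-vertex graphs has cost at least $n^{1+1/20^{r+1}}$.
\end{theorem}

To deduce Result~\ref{res:rounds}, take $r=\lfloor\delta\log\log n\rfloor$ for a small enough $\delta=\delta(\varepsilon)>0$. Then \eqref{eq:range} holds and $n^{1/20^{r+1}}>2^{\sqrt{\log n}}$.

\subsection{Parameters}

Fix $n,r,R$ as in Theorem~\ref{thm:main}. Set
\[
\sigma=\frac{20^r-1}{19},\qquad \mu=\big\lceil(24(c_0+3)\sigma)^2\big\rceil,\qquad M=2^\mu,
\]
and take $A\subseteq[M]$ from Fact~\ref{fact:behrend}. Let $m_1$ be the largest integer with $(6M)^{\sigma m_1}\le n$. Put $m_j=20^{j-1}m_1$ for $j\in[r]$, so that $\sum_jm_j=\sigma m_1$. Let $Z_j\subseteq[M]^{m_j}$ be the second code of Fact~\ref{fact:codes}. Its elements are the \emph{pointers} of level $j$. Finally, set
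\[
L=2R+1,\qquad B=6Mm_r,\qquad K=(100rLB)^4.
\]

Each level $j\in[r]$ has the following colors, where $\tau_j=(j-1)(L+1)$:
\begin{itemize}
\item a color $(j,1,\beta)$ of tier $\tau_j+1$, for each $\beta\in[B]$;
\item a color $(j,i)$ of tier $\tau_j+i$, for each $2\le i\le L+1$.
\end{itemize}
Let $Y$ be the graph of Lemma~\ref{lem:base} for this palette, with $h=r(L+1)$ and $g=4R+1$. We also write $Y$ for its vertex set. Let $Y_j$ be the spanning subgraph formed by the colors of level $j$.

The communication bound will come from the quantity
\[
Q=\min_{j\in[r]}\ |Z_j|\prod_{i\ge j}|A|^{m_i}.
\]

\begin{claim}\label{clm:params}
If $c$ is a large enough constant, then $2\,(2^L|Y|)^r\le2^{m_1/10}$ and $Q\ge n^{1+10/20^{r+1}}$.
\end{claim}

\begin{proof}
Since $\sigma\le20^r$ and $\mu=O(400^r)$, condition \eqref{eq:range} gives
\[
m_1=\Omega(\log n/8000^r)=\Omega\big((c^2/8000)^rR^2\log\log n\big).
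\]
Also $\log K=O(\mu+\log\log n)$ and $\log|Y|=O(rR^2\log K)$. Hence the logarithm of $2(2^L|Y|)^r$ is $O(r^2400^rR^2\log\log n)$. For large $c$, this proves the first inequality and also $m_1\ge48\sigma$.

For the second inequality, use $\sum_{i<j}m_i\le m_j/19$ and $\frac14-\frac1{19}-\frac1\mu\ge\frac16$ to get
\[
|Z_j|\prod_{i\ge j}|A|^{m_i}\ \ge\ |A|^{\sigma m_1}M^{m_j/4-m_j/19}\,2^{-m_j}\ \ge\ |A|^{\sigma m_1}M^{m_1/6}.
\]
We have $|A|\ge6M\cdot2^{-(c_0\sqrt\mu+3)}$, and $(c_0\sqrt\mu+3)\sigma\le\mu/24$ by the choice of $\mu$. Therefore
\[
|A|^{\sigma m_1}\ \ge\ (6M)^{\sigma m_1}M^{-m_1/24}\ \ge\ n\,(6M)^{-\sigma}M^{-m_1/24}\ \ge\ n\,M^{-m_1/12},
\]
where the last step uses $m_1\ge48\sigma$. So $Q\ge nM^{m_1/12}$. Finally, $n<(6M)^{\sigma(m_1+1)}\le M^{2\sigma m_1}$, which gives $M^{m_1/12}\ge n^{1/(24\sigma)}\ge n^{10/20^{r+1}}$.
\end{proof}

\subsection{The Delay Gadget}

Fix a level $j$. Let $W=\{0,1\}^L$ be the set of \emph{states}, with unit vectors $e_1,\dots,e_L$. A state $s$ is \emph{marked} if $s_L=1$. A \emph{pattern} is a vector $b\in\{0,1\}^B$. For each pattern $b$ and each color $\kappa$ of level $j$, define a map $f^b_\kappa:W\to W$ as follows:
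\begin{itemize}
\item for $\kappa=(j,1,\beta)$, it flips $s_1$ if $b_\beta=0$, and otherwise does nothing;
\item for $\kappa=(j,i)$ with $2\le i\le L$, it flips $s_i$ if $s_{i-1}=0$, and otherwise does nothing;
\item for $\kappa=(j,L+1)$, it is the identity.
\end{itemize}
Each of these maps is an involution.

A \emph{labeling} $\pi=(\pi_y)_{y\in Y}$ assigns a permutation of $W$ to each vertex of $Y$. The \emph{gadget} $H_j(b,\pi)$ is an edge-colored graph on $Y\times W$. For every edge $yy'$ of $Y_j$, of color $\kappa$, and every state $s$, it has an edge of color $\kappa$ between
\[
(y,\pi_y(s))\qquad\text{and}\qquad\big(y',\pi_{y'}(f^b_\kappa(s))\big).
\]
The one exception is that for $\kappa=(j,L+1)$ we use only marked states $s$. We call $(y,\pi_y(0))$ the \emph{root} over $y$.

The next lemma says that a ball of the gadget, together with the root at its center, carries no information about the pattern.

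\begin{lemma}[Hiding]\label{lem:hiding}
Let $y^*\in Y$, let $N$ be the ball of radius $2R$ around $y^*$ in $Y_j$, and let $b$ be a pattern. There is a bijection $\Phi_{j,b,y^*}$ on labelings such that, for every $\pi$ and $\pi'=\Phi_{j,b,y^*}(\pi)$:
\begin{enumerate}
\item $\pi'_{y^*}=\pi_{y^*}$;
\item $H_j(b,\pi')$ and $H_j(0,\pi)$ induce the same edge-colored graph on $N\times W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The girth exceeds $4R+1$, so $N$ induces a tree in $Y_j$. For $y\in N$, let $F^b_y$ be the composition of the maps $f^b_\kappa$ along the path from $y^*$ to $y$.

We first claim that if this path has length $k$, then for every $s$ the states $F^b_y(s)$ and $F^0_y(s)$ agree in all coordinates greater than $k$. This is clear for $k=0$. One more step can change a coordinate $i>k+1$ only according to coordinate $i-1>k$, where the two states agree. The claim follows by induction. Since $k\le2R<L$, the state $F^b_y(s)$ is marked if and only if $F^0_y(s)$ is.

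Define $\pi'_y=\pi_y\circ F^0_y\circ(F^b_y)^{-1}$ for $y\in N$, and $\pi'_y=\pi_y$ for all other $y$. This is a bijection on labelings, and $\pi'_{y^*}=\pi_{y^*}$.

Let $yy'$ be a tree edge of color $\kappa$, with $y$ closer to $y^*$. Then $F^b_{y'}=f^b_\kappa\circ F^b_y$. So the edges of $H_j(b,\pi')$ over $yy'$ join
\[
\big(y,\pi'_y(F^b_y(s))\big)=\big(y,\pi_y(F^0_y(s))\big)\quad\text{to}\quad\big(y',\pi'_{y'}(F^b_{y'}(s))\big)=\big(y',\pi_{y'}(F^0_{y'}(s))\big).
\]
Here $s$ ranges over $W$, or over the states with $F^b_y(s)$ marked if $\kappa=(j,L+1)$. By the claim, these are exactly the edges of $H_j(0,\pi)$ over $yy'$.
\end{proof}

\subsection{The Recursive Distribution}

\paragraph{Vertices.}
Let $V_0=\{0,1\}$ and $V_j=Y\times W\times[3M]^{m_j}\times V_{j-1}$ for $j\in[r]$. By Claim~\ref{clm:params},
\[
|V_r|=2(2^L|Y|)^r(3M)^{\sigma m_1}\le(6M)^{\sigma m_1}\le n.
\]
We identify $V_r$ with a subset of $[n]$ and leave the other vertices isolated.

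The \emph{location} of $u=(y,w,x,v)\in V_j$ is $\loc(u)=(y,\loc(v))$, and vertices of $V_0$ have the empty location. We index its coordinates as $(y_j,\dots,y_1)$. The \emph{tag} of a vertex consists of its location and its final coordinate in $V_0$.

The set $V_{j-1}$ has $2|Y|^{j-1}\le2^{m_j/10}$ tags. By Fact~\ref{fact:codes}, we can fix a map $\lambda_j:V_{j-1}\to\{1,2\}^{m_j}$ such that the words of vertices with different tags differ in at least $m_j/4$ positions.

\paragraph{Blocks.}
The \emph{blocks} of level $j$ are the triples $(a,\ell,\xi)\in[m_j]\times\{1,2\}\times[3M]$. We number them by distinct elements of $[B]$. The vertex $(y,w,x,v)\in V_j$ belongs to the blocks $(a,\lambda_j(v)_a,x_a)$ for $a\in[m_j]$.

Given a pointer $z\in Z_j$, the block $(a,\ell,\xi)$ is \emph{alive} if $\xi=z_a+\ell t$ for some $t\in A$, and \emph{dead} otherwise. A vertex is alive if all its blocks are alive, and dead otherwise. Let $b(z)$ be the pattern whose ones are the dead blocks.

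\begin{distribution}\label{dist:hard}
An instance of $\DD_0$ has vertex set $V_0$ and contains its one possible edge with probability $1/2$. For $j\in[r]$, an instance of $\DD_j$ has vertex set $V_j$ and is sampled as follows.
\begin{enumerate}
\item Choose a pointer $z\in Z_j$ and a labeling $\pi$, uniformly and independently.
\item For every $(y,w,z',t)\in Y\times W\times Z_j\times A^{m_j}$, sample an independent instance of $\DD_{j-1}$ and place it in $V_j$ by the map
\[
v\ \mapsto\ \big(y,\ w,\ z'+\lambda_j(v)\cdot t,\ v\big).
\]
We call it the \emph{copy} $(y,w,z',t)$.
\item Add a \emph{conflict edge} between $(y,w,x,v)$ and $(y',w',x',v')$ whenever $\loc(v)=\loc(v')$ and $H_j(b(z),\pi)$ joins $(y,w)$ to $(y',w')$ by an edge whose color is either
\begin{itemize}
\item $(j,i)$ with $i\ge2$, or
\item $(j,1,\beta)$ for a block $\beta$ that contains both vertices.
\end{itemize}
\end{enumerate}
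An \emph{instance} records all these choices. The players receive only their views of the resulting graph.
\end{distribution}

The following is immediate by induction on $j$.

\begin{fact}\label{fact:lipschitz}
The endpoints of every edge have different tags. Their locations are either equal or \emph{adjacent}, meaning that they differ in just one coordinate $i$, and there by an edge of $Y_i$.
\end{fact}

The pointer selects an induced collection of copies.

\begin{claim}\label{clm:induced}
Consider an instance of $\DD_j$ with pointer $z$.
\begin{enumerate}
\item The copies $(y,w,z,t)$ are pairwise vertex-disjoint, and all their vertices are alive.
\item If $z'\ne z$, then every edge of a copy $(y,w,z',t)$ has a dead endpoint.
\end{enumerate}
\end{claim}

\begin{proof}
The first part holds because $v$ and $z+\lambda_j(v)\cdot t$ determine $t$.

For the second part, suppose an edge $vv'$ of the copy $(y,w,z',t)$ has two alive endpoints. By Fact~\ref{fact:lipschitz}, the words $\lambda_j(v)$ and $\lambda_j(v')$ differ in at least $m_j/4$ positions. At each such position $a$, one word has a $1$ and the other a $2$. Since both endpoints are alive, there are $t',t''\in A$ with
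\[
z'_a+t_a=z_a+t'\qquad\text{and}\qquad z'_a+2t_a=z_a+2t''.
\]
Subtracting gives $t_a+t'=2t''$. So $t_a=t'$ by Fact~\ref{fact:behrend}, and hence $z'_a=z_a$. The pointers $z$ and $z'$ thus agree in at least $m_j/4$ positions, which forces $z'=z$.
\end{proof}

\subsection{What Every MIS Reveals}

Fix an instance $I_r$ of $\DD_r$. A \emph{trail} is a sequence $(y_r,t_r,\dots,y_1,t_1)$ with $y_j\in Y$ and $t_j\in A^{m_j}$. It selects nested instances $I_r,I_{r-1},\dots,I_0$ as follows. If $I_j$ has pointer $z$ and labeling $\pi$, then $I_{j-1}$ is its copy $(y_j,\pi_{y_j}(0),z,t_j)$. We regard each $I_j$ as a subgraph of $I_r$.

\begin{lemma}[Forcing]\label{lem:forcing}
Let $\Gamma$ be any MIS of $I_r$. For at least a $0.99$ fraction of all trails, $\Gamma$ contains both vertices of $I_0$ if and only if $I_0$ has no edge.
\end{lemma}

\begin{proof}
Call a trail \emph{bad at level $j$} if some edge of $I_j$ that is not an edge of $I_{j-1}$ joins a vertex of $I_0$ to a vertex of $\Gamma$. Suppose a trail is bad at no level. If $I_0$ has no edge, then neither of its vertices has a neighbor in $\Gamma$, so both lie in $\Gamma$. If $I_0$ has its edge, they cannot both lie in $\Gamma$. It therefore suffices to show that a random trail is bad at level $j$ with probability at most $0.01/r$.

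Fix all entries of the trail except $y_j$. This fixes $I_j$, with pointer $z$ and labeling $\pi$. It also fixes $\eta=(y_{j-1},\dots,y_1)$. We write the vertices of $I_j$ as elements of $V_j$. For each dead block $\beta$, each $\eta'\in Y^{j-1}$, and each $i\in[L]$, define
\begin{align*}
D(\beta,\eta')&=\{y:\ \Gamma\text{ contains some }(y,\pi_y(0),x,v)\text{ in block }\beta\text{ with }\loc(v)=\eta'\},\\
E(i)&=\{y:\ \Gamma\text{ contains some }(y,\pi_y(e_i),x,v)\text{ with }\loc(v)=\eta\}.
\end{align*}

\emph{These sets are small.} Since $\beta$ is dead, the map of color $(j,1,\beta)$ fixes the state $0$. If two members of $D(\beta,\eta')$ were adjacent in this color, their witnesses in $\Gamma$ would be joined by a conflict edge. So $D(\beta,\eta')$ is independent in this color class. Likewise, the map of color $(j,i+1)$ fixes $e_i$, and $e_L$ is marked. So $E(i)$ is independent in the color class $(j,i+1)$. Lemma~\ref{lem:base} now gives
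\begin{equation}\label{eq:small}
|D(\beta,\eta')|\le K^{-\tau_j-1/2}\,|Y|\qquad\text{and}\qquad|E(i)|\le K^{-\tau_j-i-1/2}\,|Y|.
\end{equation}

\emph{A bad trail must be close to one of them.} A vertex $u$ of $I_0$ has the form $(y_j,\pi_{y_j}(0),x,v)$ with $\loc(v)=\eta$, and it is alive in $I_j$. Suppose an edge of $I_j$ that is not in $I_{j-1}$ joins $u$ to some $u'\in\Gamma$. There are two cases.

First, the edge may come from a copy other than $I_{j-1}$. This copy contains $u$, so by Claim~\ref{clm:induced} it has the form $(y_j,\pi_{y_j}(0),z',t)$ with $z'\ne z$, and $u'$ is dead. By Fact~\ref{fact:lipschitz}, $y_j\in D(\beta,\eta')$ for some dead block $\beta$ and some $\eta'$ equal or adjacent to $\eta$. The number of such $\eta'$ is at most $1+\sum_{\tau=1}^{\tau_j}2BK^\tau\le5BK^{\tau_j}$. By \eqref{eq:small}, this case occurs for at most a $5B^2/\sqrt K$ fraction of the choices of $y_j$.

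Second, the edge may be a conflict edge. Its color is not $(j,L+1)$, because the state $0$ is unmarked. If its color is $(j,1,\beta)$, then $\beta$ contains $u$ and so is alive, and the map of this color sends $0$ to $e_1$. If its color is $(j,i)$ with $2\le i\le L$, the map sends $0$ to $e_i$. In either case, for some $i\in[L]$, an edge of tier $\tau_j+i$ joins $y_j$ to $E(i)$. A vertex of $Y$ has at most $2BK^{\tau_j+i}$ edges of this tier. By \eqref{eq:small}, this case occurs for at most a $2BL/\sqrt K$ fraction of the choices of $y_j$.

The total is at most $7LB^2/\sqrt K\le0.01/r$.
\end{proof}

\section{The Lower Bound for Maximal Independent Set}\label{sec:proof}

We reduce from the following pointer jumping game, in which no input is shared.

Consider a tree with its root at level $r$ and its leaves at level $0$. The children of a node $\nu$ at level $j\ge1$ are the nodes $(\nu,z,t)$ for $z\in Z_j$ and $t\in A^{m_j}$. Every node $\nu$ has an independent label $X_\nu$, which is uniform in $Z_j$ at level $j\ge1$ and uniform in $\{0,1\}$ at level $0$. The root is \emph{active}, and $(\nu,z,t)$ is active if $\nu$ is active and $z=X_\nu$.

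There are $r+1$ parties $P_0,\dots,P_r$. Party $P_j$ holds the tuple $\XX_j$ of all labels at level $j$. The parties write on a blackboard in $r$ simultaneous rounds. Afterwards, a uniformly random active leaf $\nu$ is drawn. A guesser sees the transcript, $\XX_1,\dots,\XX_r$, $\nu$, and any public coins. The parties \emph{win} if the guesser outputs $X_\nu$.

\begin{lemma}[Simulation]\label{lem:simulation}
Suppose an $r$-round protocol with $R$-views computes an MIS on $n$-vertex graphs with cost $C$. Then some deterministic protocol for the game has at most $3^{C+nr+1}$ possible transcripts and wins with probability at least $0.66$.
\end{lemma}

\begin{lemma}[Round Elimination]\label{lem:elim}
A deterministic protocol for the game with at most $2^S$ possible transcripts wins with probability at most $1/2+r\sqrt{S/Q}$.
\end{lemma}

The theorem follows quickly from these two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
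Suppose the cost is $C<n^{1+1/20^{r+1}}$. Lemma~\ref{lem:simulation} gives a protocol with at most $2^S$ transcripts, where $S=6r\,n^{1+1/20^{r+1}}$. By Lemma~\ref{lem:elim} and Claim~\ref{clm:params},
\[
0.16\ \le\ r\sqrt{S/Q}\ \le\ \sqrt{6r^3}\cdot n^{-4.5/20^{r+1}}.
\]
Condition \eqref{eq:range} gives $\log n\ge c^{2r}$. So the right side is below $0.1$ when $c$ is large, a contradiction.
\end{proof}

\subsection{Simulating the Players}

The parties build a graph without communicating and then run the MIS protocol on it.

\begin{algorithm}\label{alg:sim}
The simulation of an MIS protocol by $P_0,\dots,P_r$.
\begin{enumerate}
\item Using public coins, sample the following independently:
\begin{itemize}
\item a uniform \emph{target} $y^*=(y^*_r,\dots,y^*_1)\in Y^r$;
\item a uniform labeling $\pi^\nu$ for every internal node $\nu$ of the tree;
\item all coins of the MIS protocol, including private ones.
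\end{itemize}
\item Define an instance $I(\nu)$ for every node $\nu$, starting from the leaves. For a leaf, $I(\nu)$ has its edge if and only if $X_\nu=1$. For a node at level $j\ge1$:
\begin{itemize}
\item the pointer of $I(\nu)$ is $X_\nu$, and its labeling is $\Phi_{j,b(X_\nu),y^*_j}(\pi^\nu)$;
\item for all $z'$ and $t$, its copy $\big(y^*_j,\pi^\nu_{y^*_j}(0),z',t\big)$ is $I(\nu,z',t)$;
\item each of its other copies is a fresh sample of $\DD_{j-1}$, drawn with public coins.
\end{itemize}
Let $G$ be the instance of the root.
\item Assign a player with location $(p_r,\dots,p_1)$ to $P_j$, where $j$ is the largest index for which $p_j$ is at distance more than $R$ from $y^*_j$ in $Y_j$. Assign it to $P_0$ if there is no such index. Players outside $V_r$ also go to $P_0$.
\item Run the MIS protocol on $G$, with each party writing the messages of its players. Let $\Gamma$ be the referee's output. Given a leaf $\nu$, guess $0$ if both vertices of $I(\nu)$ are in $\Gamma$, and guess $1$ otherwise.
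\end{enumerate}
\end{algorithm}

We first check that the last step can be carried out.

\begin{claim}\label{clm:views}
The $R$-view of a player assigned to $P_j$ is determined by $\XX_j$ and the public coins.
\end{claim}

\begin{proof}
Players outside $V_r$ have empty views. Let the player have location $p$. Let $U$ be the set of vertices whose $i$-th location coordinate is within distance $R$ of $p_i$ in $Y_i$, for every $i$. By Fact~\ref{fact:lipschitz}, the view is determined by the edges inside $U$.

The position of each $I(\nu)$ inside $G$ depends only on public coins. So do the positions and edges of all fresh samples. Every other edge of $G$ belongs to a node $\nu$ at some level $i$: it is a conflict edge of $I(\nu)$ if $i\ge1$, and the edge of $I(\nu)$ if $i=0$. We show that $P_j$ knows all such edges inside $U$.
\begin{itemize}
\item Suppose $i<j$. Every vertex of $I(\nu)$ has $j$-th location coordinate $y^*_j$, which is at distance more than $R$ from $p_j$. So $I(\nu)$ is disjoint from $U$.
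\item Suppose $i=j$. Then $P_j$ knows $X_\nu$, which determines these edges together with the public coins.
\item Suppose $i>j$. Then $p_i$ is within distance $R$ of $y^*_i$. So the $i$-th location coordinate of every vertex in $U$ is within distance $2R$ of $y^*_i$. By Lemma~\ref{lem:hiding}, the gadget of $I(\nu)$ agrees on this ball with $H_i(0,\pi^\nu)$, which is public. It determines the conflict edges of $I(\nu)$ inside $U$. \qedhere
\end{itemize}
\end{proof}

Next, the instance says nothing about the target.

\begin{claim}\label{clm:law}
Conditioned on any value of $y^*$, the instance $G$ has distribution $\DD_r$.
\end{claim}

\begin{proof}
We show by induction on $j$ that $I(\nu)$ has distribution $\DD_j$ for each node $\nu$ at level $j$. This is clear for leaves. At an internal node, $X_\nu$ is uniform. For each value of $X_\nu$, the labeling is the image of the uniform $\pi^\nu$ under a bijection. So the labeling is uniform and independent of the pointer.

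Now condition on $X_\nu$ and $\pi^\nu$. The instances of the children of $\nu$ and the fresh samples are built from disjoint sets of independent random variables, and each has distribution $\DD_{j-1}$. This matches Distribution~\ref{dist:hard}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:simulation}]
By Claim~\ref{clm:views}, the parties can run Algorithm~\ref{alg:sim} in $r$ rounds. Write each player's message followed by a separator. A transcript is then a string of length at most $C+nr$ over three symbols, and there are at most $3^{C+nr+1}$ such strings.

A uniform active leaf $\nu$ is obtained by choosing $t_r,\dots,t_1$ uniformly and following the pointers. By the first part of Lemma~\ref{lem:hiding}, $I(\nu)$ is the instance $I_0$ selected in $G$ by the trail $(y^*_r,t_r,\dots,y^*_1,t_1)$.

The set $\Gamma$ depends only on $G$ and the coins of the MIS protocol. So by Claim~\ref{clm:law}, the trail is uniform and independent of $(G,\Gamma)$. The set $\Gamma$ is an MIS with probability at least $2/3$. In that case, Lemma~\ref{lem:forcing} shows that the guess is correct with probability at least $0.99$. The parties thus win with probability at least $0.66$. Fixing the best value of the public coins makes the protocol deterministic.
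\end{proof}

\subsection{Eliminating the Rounds}

It remains to prove Lemma~\ref{lem:elim}. The argument is a standard one for pointer jumping \cite{NW93,MNSW98}, averaged over many active nodes as in \cite{AKNS24}. It shows that after $k$ rounds, a typical active label at level $r-k$ is still nearly uniform.

\begin{proof}[Proof of Lemma~\ref{lem:elim}]
Let $\Pi_{\le k}$ denote the messages of the first $k$ rounds. Let $\Act_j$ be the set of active nodes at level $j$. It is determined by $\XX_{>j}$ and has size $\prod_{i>j}|A|^{m_i}$. Define
\[
\epsilon_j=\Exp\ \avg_{\nu\in\Act_j}\ \tvd{\law(X_\nu\mid\XX_{>j},\Pi_{\le r-j})}{\unif}.
\]
Then $\epsilon_r=0$, and the parties win with probability at most $1/2+\epsilon_0$. So it suffices to prove that $\epsilon_{j-1}\le\epsilon_j+\sqrt{S/Q}$ for every $j\in[r]$.

Let $F=(\XX_{>j},\Pi_{\le r-j})$. Let $\Lambda$ denote the messages of $P_0,\dots,P_{j-1}$ in round $r-j+1$. Since all parties write at the same time, $\Lambda$ is a function of $F$ and $\XX_{<j}$. By Fact~\ref{fact:rectangle},
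\begin{equation}\label{eq:indep}
\XX_j\ \text{ is independent of }\ (\XX_{<j},\Lambda)\ \text{ given }F.
\end{equation}

For a node $\nu'$ at level $j-1$, put $\delta(\nu')=\tvd{\law(X_{\nu'}\mid F,\Lambda)}{\unif}$. The tuples $(\XX_{\ge j},\Pi_{\le r-j+1})$ and $(F,\Lambda,\XX_j)$ determine each other. By \eqref{eq:indep}, conditioning further on $\XX_j$ does not change the law of $X_{\nu'}$ given $(F,\Lambda)$. Hence
\[
\epsilon_{j-1}=\Exp\ \avg_{\nu\in\Act_j,\ t}\ \delta(\nu,X_\nu,t).
\]

The values $\delta(\cdot)$ lie in $[0,1]$ and are determined by $(F,\Lambda)$. Also $\law(X_\nu\mid F,\Lambda)=\law(X_\nu\mid F)$ by \eqref{eq:indep}. So Fact~\ref{fact:tvd} lets us replace $X_\nu$ by a uniform pointer at a cost of $\epsilon_j$:
\[
\epsilon_{j-1}\ \le\ \epsilon_j+\Exp\ \avg_{\nu\in\Act_j,\ z,\ t}\ \delta(\nu,z,t).
\]

To bound the last term, fix $\XX_{>j}$. The average runs over a fixed set of $|\Act_j|\,|Z_j|\,|A|^{m_j}\ge Q$ nodes, whose labels are independent and uniform. The pair $(\Pi_{\le r-j},\Lambda)$ is part of the transcript, so it takes at most $2^S$ values. By Fact~\ref{fact:spread}, the expected average is at most $\sqrt{S/Q}$.
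\end{proof}

\appendix

\section{Basic Tools From Information Theory}\label{app:info}

See \cite{CT06} for background on entropy and mutual information.

\begin{fact}\label{fact:tvd}
If $\phi$ takes values in $[0,1]$, then $\Exp_p[\phi]\le\Exp_q[\phi]+\tvd{p}{q}$ for any distributions $p$ and $q$.
\end{fact}

\begin{fact}\label{fact:spread}
Let $X_1,\dots,X_k$ be independent, and let $T$ take at most $2^S$ values. Then
\[
\avg_{i\in[k]}\ \Exp\tvd{\law(X_i\mid T)}{\law(X_i)}\le\sqrt{S/k}.
\]
\end{fact}

\begin{proof}
By independence and the chain rule, $\sum_iI(X_i;T)\le I(X_1,\dots,X_k;T)\le S$. By Pinsker's inequality and Jensen's inequality, the $i$-th term is at most $\sqrt{I(X_i;T)}$. Apply Jensen's inequality once more.
\end{proof}

\begin{fact}[Rectangle property]\label{fact:rectangle}
If the parties of a deterministic blackboard protocol have independent inputs, then these inputs remain independent conditioned on the messages of the first $k$ rounds, for any $k$.
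\end{fact}

This holds because the inputs that produce a given sequence of messages form a product set.

\section{The Base Graph}\label{app:base}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Take $N=K^{2g(h+1)}$ vertices. Independently for each pair, assign each color of tier $\tau$ with probability $K^\tau/N$, these outcomes being mutually exclusive. With the remaining probability, leave the pair non-adjacent. A pair is an edge with probability at most $d/N$, where $d=K^{h+1}\ge2BK^h$.

The expected number of cycles of length at most $g$ is at most $2d^g=2\sqrt N$. By a Chernoff bound, a given vertex has degree above $2K^\tau$ in a given color of tier $\tau$ with probability at most $e^{-K/3}$. Delete all vertices that violate a degree bound, and one vertex from each short cycle. The expected number of deleted vertices is at most $2\sqrt N+NhBe^{-K/3}\le N/10$. So with probability at least $4/5$, at least $N/2$ vertices remain.

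Now fix a color of tier $\tau$, and let $k=\lceil NK^{1/2-\tau}/2\rceil$. Then $(K^\tau/N)(k-1)/2\ge\sqrt K/8$. Before the deletions, the probability that this color class has an independent set of size $k$ is at most
\[
\Big(\frac{eN}{k}\Big)^ke^{-k\sqrt K/8}\ \le\ \Big(2eK^he^{-\sqrt K/8}\Big)^k\ \le\ 2^{-k},
\]
using $K\ge(50h)^4$. Since $k\ge K$, the sum over all colors is less than $1/2$.

Hence, with positive probability, $|Y|\ge N/2$ and every color class of tier $\tau$ has independence number less than $NK^{1/2-\tau}/2\le K^{1/2-\tau}|Y|$.
\end{proof}

\end{document}
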